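\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{The geometry of Zoll families of minimal spheres in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{Zoll family of minimal $k$-spheres} in a Riemannian sphere $(\Sp^n,g)$ is a family of minimal spheres such that every tangent $k$-plane is tangent to exactly one of them. For $k=1$ one recovers Zoll metrics, and for $k=n-1$ the metrics of Ambrozio, Marques and Neves. We decide which of the basic theorems on the case $k=n-1$ survive in the intermediate dimensions $2\le k\le n-2$. Non-round examples exist for all such $k$ and $n$. The deformation theorem of Guillemin and Ambrozio--Marques--Neves fails: an open and dense set of odd conformal directions is obstructed at second order. Finally, in contrast with hypersurfaces, the round metric of $\R\mathbb{P}^n$ is locally rigid.
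\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sp^n\subset\R^{n+1}$ be the unit sphere, $g_0$ its round metric, and $G$ the Grassmannian of $(k+1)$-dimensional subspaces of $\R^{n+1}$. Each $\sigma\in G$ cuts out an \emph{equator} $S_\sigma=\Sp^n\cap\sigma$. The equators are minimal, and every $k$-plane tangent to $\Sp^n$ is tangent to exactly one of them. In other words, the incidence space $F=\{(y,\sigma):y\in S_\sigma\}$ of the double fibration
\begin{equation}\label{double}
\xymatrix{ & F\ar[dl]\ar[dr] & \\ \Sp^n & & G}
\end{equation}
is the Grassmann bundle $\mathrm{Gr}_k(T\Sp^n)$.

Now replace $g_0$ by another metric $g$. A smooth family $(\Sigma_\sigma)_{\sigma\in G}$ of embedded $g$-minimal $k$-spheres is called a \emph{Zoll family} if it has the same tangency property. We call $g$ a \emph{$k$-Zoll metric} if it is close to $g_0$ and carries a Zoll family close to the equators; Definition \ref{defzoll} makes this precise.

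In 1903 Zoll \cite{zoll} found non-round surfaces all of whose geodesics are closed. Completing the work of Funk \cite{funk}, Guillemin \cite{guillemin} proved that for \emph{every} odd function $\rho$ on $\Sp^2$ there is a path of such metrics with initial velocity $2\rho g_0$. Ambrozio, Marques and Neves \cite{AMN} introduced Zoll families of minimal hypersurfaces and extended Guillemin's theorem to $k=n-1$ for all $n$. For $n\geq3$ they also found examples near $g_0$ that have non-constant curvature and descend to $\R\mathbb{P}^n$. Ambrozio and Guajardo \cite{AG} gave equivariant versions of these constructions, and further examples on $\R\mathbb{P}^n$.

\subsection{Context and motivation}

For $n\ge3$, geodesics behave quite differently from hypersurfaces. There are Zoll metrics of revolution, due to Weinstein \cite[Chapter 4]{besse}. But Kiyohara \cite{kiyohara} showed that most odd functions are obstructed at second order. Moreover, $\R\mathbb{P}^n$ is rigid, infinitesimally by Michel \cite{michel} and globally by the solution of the Blaschke conjecture for spheres \cite{besse,yang}.

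This leaves the problem of what happens between the two ends, where, to our knowledge, Zoll families have not been studied. The methods for $k=1$ rest on the geodesic flow. Those for $k=n-1$ rest on the equality $\dim G=n$. Neither is available for $2\le k\le n-2$. The following table lists the three basic questions, and its middle column contains our answers.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$n\geq 3$ & $k=1$ & $2\le k\le n-2$ & $k=n-1$\\
\hline
Are there non-round $k$-Zoll metrics? & yes \cite{besse} & yes (Theorem \ref{thmex}) & yes \cite{AMN}\\
\hline
Is every odd function tangent to them? & no \cite{kiyohara} & no (Theorem \ref{thmobs}) & yes \cite{AMN}\\
\hline
Are there any near $g_0$ on $\R\mathbb{P}^n$? & no \cite{besse,yang} & no (Theorem \ref{thmrig}) & yes \cite{AMN,AG}\\
\hline
\end{tabular}
\end{center}

\subsection{Structure and main results of the article}

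Section \ref{seczoll} attaches to a metric $g$ near $g_0$ a deformation of the double fibration \eqref{double} and an \emph{area function} $A_g$ on $G$. The metric is $k$-Zoll if and only if $A_g$ is constant (Proposition \ref{criterion}). This is a Lyapunov--Schmidt reduction of the kind used for hypersurfaces in \cite{AMN}. The linearization of $g\mapsto A_g$ is a Radon transform $\Rad$ on symmetric tensors, and the results follow from a study of its range and its kernel. For all $2\le k\le n-2$ we prove the following.

\begin{itemize}
\item Every odd function of one Cartesian coordinate is tangent to a path of $k$-Zoll metrics (Theorem \ref{thmex}, Section \ref{secex}). We deduce this from the hypersurface theorem of \cite{AG}.

\item For $\rho$ in an open and dense set of odd functions, no path of $k$-Zoll metrics, conformal or not, has initial velocity $2\rho g_0$ (Theorem \ref{thmobs}, Section \ref{secobs}). The set contains $x_1^5+x_2^5$, although $x_1^5$ and $x_2^5$ are both unobstructed. Looking for an obstruction at second order is Kiyohara's idea for $k=1$. We detect it with the square of an operator of the type introduced by John \cite{john}.

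\item An antipodally invariant $k$-Zoll metric that is sufficiently close to $g_0$ has constant curvature (Theorem \ref{thmrig}, Section \ref{secrig}). The linear part of the proof is related to the injectivity theorems of Michel \cite{michel} and Grinberg \cite{grinberg}. The passage to the nonlinear statement follows the interpolation scheme of Croke, Dairbekov and Sharafutdinov \cite{CDS}.
\end{itemize}

One explicit computation is deferred to the Appendix.

\subsection{Conventions and notation}

We assume throughout that $2\le k\le n-2$, except that Section \ref{seczoll} is valid for all $1\le k\le n-1$. The coordinates on $\R^{n+1}$ are $x_0,\dots,x_n$ and the standard basis is $e_0,\dots,e_n$. Functions and tensors are \emph{even} or \emph{odd} according to their behaviour under pullback by the antipodal map. Norms and integrals refer to $g_0$, unless another metric is indicated, and to the invariant probability measure on $G$. The volume of $\Sp^k$ is $\omega_k$, and $\Delta$ is the non-positive Laplacian. A path of metrics $g_t$ is smooth and passes through the round metric $g_0$ at $t=0$, and $\dot g$ is its velocity there. Positive constants $c,C$ depend only on $n$ and $k$.

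\section{Zoll families near the equators}\label{seczoll}

\subsection{Preliminaries on graphs over equators}

A map $u:S_\sigma\to\sigma^\perp$ has the \emph{graph}
$$\Gamma(\sigma,u)=\Big\{\tfrac{y+u(y)}{|y+u(y)|}:y\in S_\sigma\Big\}\subset\Sp^n .$$
We call it \emph{$\delta$-close to an equator} if $\|u\|_{C^2}<\delta$. Let $a_g(\sigma,u)$ be its $g$-area, and define $E_g(\sigma,u):S_\sigma\to\sigma^\perp$ by
$$\tfrac{\der}{\der\varepsilon}\big|_{\varepsilon=0}\,a_g(\sigma,u+\varepsilon v)=\int_{S_\sigma}\langle E_g(\sigma,u),v\rangle .$$
This is a quasilinear operator of second order in $u$, and it involves the $1$-jet of $g$. The graph is minimal if and only if $E_g(\sigma,u)=0$. For the round metric,
\begin{equation}\label{roundarea}
a_{g_0}(\sigma,u)=\omega_k+\tfrac12\int_{S_\sigma}\big(|\nabla u|^2-k|u|^2\big)+O(\|u\|_{C^1}^4).
\end{equation}
So the linearization of $E_{g_0}$ at $u=0$ is $-L$, where $L=\Delta+k$. The kernel of $L$ is the space $K_\sigma=\mathrm{Hom}(\sigma,\sigma^\perp)=T_\sigma G$ of linear maps. We write $\Pi$ for the $L^2$-orthogonal projection onto it.

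\begin{lemma}\label{LS}
There are $\delta>0$ and a neighbourhood $\U$ of $g_0$ in the space of $C^8$ metrics with the following property. For $g\in\U$ and $\sigma\in G$ there is exactly one $u=u_g(\sigma)$ such that
\begin{equation}\label{reduced}
\|u\|_{C^2}<\delta,\qquad \Pi u=0,\qquad E_g(\sigma,u)\in K_\sigma .
\end{equation}
One has $u_{g_0}=0$, and $(g,\sigma)\mapsto u_g(\sigma)\in C^{2,1/2}$ is of class $C^3$. If $g$ is smooth, then $u_g(\sigma)(y)$ is smooth on $F$.
\end{lemma}

\begin{proof}
We identify the function spaces for nearby $\sigma$ by local sections of $\mathrm{O}(n+1)\to G$. The map $(g,\sigma,u)\mapsto(1-\Pi)E_g(\sigma,u)$, with $u\in C^{2,1/2}\cap K_\sigma^\perp$ and values in $C^{0,1/2}\cap K_\sigma^\perp$, is of class $C^3$. Its $u$-derivative at $(g_0,\sigma,0)$ is the isomorphism $-L$. The implicit function theorem, the compactness of $G$ and elliptic regularity give everything except uniqueness in the $C^2$ ball.

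Let $u,u'$ satisfy \eqref{reduced} and put $v=u-u'$. Then $E_g(\sigma,u)-E_g(\sigma,u')=-Lv+r$ with $|r|\le\eta(|v|+|\nabla v|+|\nabla^2v|)$, where $\eta$ is as small as we wish when $\delta$ and $\U$ are small. Applying $1-\Pi$ gives $\|v\|_{H^2}\le C\|Lv\|_{L^2}\le C\eta\|v\|_{H^2}$, so $v=0$.
\end{proof}

We put
$$\Sigma_g(\sigma)=\Gamma(\sigma,u_g(\sigma)),\qquad A_g(\sigma)=a_g(\sigma,u_g(\sigma)).$$
By uniqueness, $\Sigma_g$ is equivariant under the elements of $\mathrm{O}(n+1)$ that preserve $g$.

\subsection{Equivalent descriptions of the Zoll property}

\begin{proposition}\label{criterion}
There is $\delta_0>0$ such that, after shrinking $\U$, the following are equivalent for $g\in\U$:
\begin{enumerate}
\item Every $k$-plane in $T\Sp^n$ is tangent to a $g$-minimal sphere that is $\delta_0$-close to an equator.
\item All the spheres $\Sigma_g(\sigma)$ are $g$-minimal.
\item The function $A_g$ is constant.
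\end{enumerate}
If these conditions hold and $g$ is smooth, then $(\Sigma_g(\sigma))_{\sigma\in G}$ is a Zoll family.
\end{proposition}

\begin{proof}
We first choose $\delta_0$. Let $\Sigma=\Gamma(\sigma,u)$ with $\|u\|_{C^2}<\delta_0$. For $\ell\in K_\sigma$ let $O_\ell=\exp(\ell-\ell^T)\in\mathrm{SO}(n+1)$. For small $\ell$ we have $O_\ell^{-1}\Sigma=\Gamma(\sigma,u_\ell)$, where
$$\|u_\ell\|_{C^2}\le C(\delta_0+|\ell|),\qquad \|u_\ell-u+\ell\|_{C^0}\le C(\delta_0+|\ell|)^2 .$$
If $\delta_0$ is small, the continuous map $\ell\mapsto\ell+\Pi u_\ell$ therefore preserves a closed ball of radius $C\delta_0$. At a fixed point, $\Pi u_\ell=0$. Thus $\Sigma$ is a graph over $S_\tau$, $\tau=O_\ell\sigma$, that satisfies the first two conditions in \eqref{reduced}. If $\Sigma$ is minimal, Lemma \ref{LS} gives $\Sigma=\Sigma_g(\tau)$.

Next, shrink $\U$ so that $\|u_g(\sigma)\|_{C^2}<\delta_0$. Consider the map $F\to\mathrm{Gr}_k(T\Sp^n)$ that sends $(y,\sigma)$ to the tangent plane of $\Sigma_g(\sigma)$ at the point over $y$. It is a diffeomorphism for $g=g_0$, and it depends continuously on $g$ in the $C^1$ topology. So it is a diffeomorphism for all $g\in\U$, if $\U$ is small. Hence every $k$-plane is tangent to exactly one $\Sigma_g(\sigma)$.

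This shows that 2 implies 1, and it proves the last assertion. Conversely, assume 1 and take a tangent plane of $\Sigma_g(\sigma)$. It is tangent to a minimal sphere of the form $\Sigma_g(\tau)$, and then $\tau=\sigma$. So 1 implies 2.

Finally, move $\sigma$ in the direction $\ell\in K_\sigma$ and write the resulting spheres $\Sigma_g$ as graphs over the fixed equator $S_\sigma$. The velocity $v_\ell$ of the graphing map satisfies $\|v_\ell-\ell\|_{L^2}\le\frac12\|\ell\|_{L^2}$ if $\U$ is small, since $v_\ell=\ell$ for $g=g_0$. With $E=E_g(\sigma,u_g(\sigma))\in K_\sigma$ we have
$$\der A_g(\ell)=\int_{S_\sigma}\langle E,v_\ell\rangle .$$
Taking $\ell=E$ shows that $\der A_g$ vanishes at $\sigma$ if and only if $E=0$. As $G$ is connected, 2 and 3 are equivalent.
\end{proof}

\begin{definition}\label{defzoll}
A metric $g\in\U$ is \emph{$k$-Zoll} if it satisfies the conditions of Proposition \ref{criterion}.
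\end{definition}

\subsection{Expansion of the area function}

For a symmetric $2$-tensor $h$ on $\Sp^n$ put
$$\Rad h(\sigma)=\int_{S_\sigma}\tr_{S_\sigma}h .$$
The transform $\Rad$ is $\mathrm{O}(n+1)$-equivariant and annihilates odd tensors. It annihilates the Lie derivatives $\mathcal{L}_Xg_0$, because equators are minimal. The mean of $\Rad h$ over $G$ is a constant multiple of $\int_{\Sp^n}\tr h$.

Let $\rho$ be an odd function. Along $S_\sigma$, the component $\nabla^\perp\rho$ of its gradient in $\sigma^\perp$ is an even map, hence orthogonal to $K_\sigma$. We can therefore define
\begin{equation}\label{defQ}
Q_\rho(\sigma)=\int_{S_\sigma}\big\langle\nabla^\perp\rho,\,L^{-1}\nabla^\perp\rho\big\rangle .
\end{equation}
The map $\rho\mapsto Q_\rho\in C^\infty(G)$ is quadratic, continuous and equivariant.

\begin{lemma}\label{expansion}\
\begin{enumerate}
\item For $g=g_0+h$ near $g_0$ we have $\big|A_g-\omega_k-\frac12\Rad h\big|\le C\|h\|_{C^8}^2$.
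\item If $\rho$ is odd and $g_t=e^{2t\rho}g_0+t^2\gamma+O(t^3)$, then
$$A_{g_t}=\omega_k+\tfrac{t^2}{2}\Big(k^2Q_\rho+\Rad(k\rho^2g_0+\gamma)\Big)+O(t^3).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The map $g\mapsto A_g(\sigma)$ is of class $C^3$, with bounds near $g_0$ that are uniform in $\sigma$. Since $E_{g_0}(\sigma,0)=0$, its derivative at $g_0$ is $\frac12\Rad$. This proves 1.

For 2, write $u_{g_t}(\sigma)=tv+O(t^2)$. We use \eqref{roundarea}, the factor $e^{kt\rho}$ in the area element, and $\int_{S_\sigma}\rho=0$. They give
$$A_{g_t}(\sigma)=\omega_k+t^2\int_{S_\sigma}\Big(\tfrac{k^2}{2}\rho^2+k\langle\nabla^\perp\rho,v\rangle-\tfrac12\langle v,Lv\rangle\Big)+\tfrac{t^2}{2}\Rad\gamma(\sigma)+O(t^3).$$
To first order in $t$, \eqref{reduced} says that $\Pi v=0$ and $-Lv+k\nabla^\perp\rho\in K_\sigma$. Thus $v=kL^{-1}\nabla^\perp\rho$, and substituting this gives the formula.
\end{proof}

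\section{Examples with rotational symmetry}\label{secex}

Let $\mathrm{O}(m)$ act on $\Sp^m$ fixing $e_0$. We use the rotationally symmetric case of the equivariant deformation theorem of Ambrozio and Guajardo, in the following form.

\begin{proposition}[\cite{AG}]\label{AGthm}
Let $m\ge3$ and let $\rho$ be a smooth, odd, $\mathrm{O}(m)$-invariant function on $\Sp^m$. There is a path $g_t$ of $\mathrm{O}(m)$-invariant metrics with $\dot g=2\rho g_0$, such that each $g_t$ carries a Zoll family of minimal hypersurfaces, and these families converge smoothly to the family of equators as $t\to0$.
\end{proposition}

\begin{theorem}\label{thmex}
Let $2\le k\le n-2$ and let $f$ be a smooth odd function on $[-1,1]$. There is a path $g_t$ of $\mathrm{O}(n)$-invariant $k$-Zoll metrics on $\Sp^n$ with $\dot g=2f(x_0)g_0$. If $f$ is not linear, then $g_t$ has non-constant scalar curvature for all small $t\ne0$.
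\end{theorem}

\begin{proof}
Apply Proposition \ref{AGthm} with $m=k+1$ and $\rho=f(x_0)$, and denote the resulting metrics on $\Sp^m$ by $g_t'$. They are $k$-Zoll for small $t$. By invariance,
$$g'_t=\alpha_t(x_0)\,g_0+\beta_t(x_0)\,\der x_0^2 ,$$
where $\alpha_t$ and $\beta_t$ are smooth on $[-1,1]$, jointly with $t$. At the poles this is the usual form $a(|y|^2)|\der y|^2+b(|y|^2)\langle y,\der y\rangle^2$ of a smooth $\mathrm{O}(m)$-invariant tensor. Define $g_t$ on $\Sp^n$ by the same formula. Then $\dot g=2f(x_0)g_0$. The sphere $\Sp^m\subset\Sp^n$ is the fixed point set of an isometry of $g_t$, so it is totally geodesic, and its induced metric is $g_t'$.

Let $\sigma\in G$. The space $\sigma+\R e_0$ has dimension at most $m+1$. After applying an element of $\mathrm{O}(n)$ we may therefore assume that $\sigma\subset\R^{m+1}$. The sphere $\Sigma_{g_t'}(\sigma)$ is minimal in $\Sp^m$, hence in $(\Sp^n,g_t)$. For small $t$, its graphing map satisfies \eqref{reduced} also as a map into the larger space $\sigma^\perp\subset\R^{n+1}$. So it coincides with $\Sigma_{g_t}(\sigma)$. All the spheres $\Sigma_{g_t}(\sigma)$ are thus minimal, and $g_t$ is $k$-Zoll.

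The $t$-derivative of the scalar curvature at $t=0$ is the odd function $-2(n-1)(\Delta+n)f(x_0)$ on $\Sp^n$. It vanishes identically only if $f$ is linear.
\end{proof}

\section{A second order obstruction via John's equation}\label{secobs}

By Lemma \ref{expansion}, an odd function $\rho$ can be tangent to $k$-Zoll metrics only if $Q_\rho$ lies in the range of $\Rad$. We shall construct a linear functional that vanishes on this range.

\subsection{A differential equation for the range of $\Rad$}

Let $\mathcal{M}$ be the open set of symmetric $2\times2$ matrices $M=(m_{ij})$ with $0<M<I$. For $M\in\mathcal{M}$ the two vectors
$$v_j=\sum_{i=1}^2\Big((M^{1/2})_{ij}\,e_i+((I-M)^{1/2})_{ij}\,e_{i+2}\Big),\qquad j=1,2,$$
are orthonormal. Let $\sigma(M)\in G$ be spanned by $v_1$, $v_2$ and the first $k-1$ of the $n-3$ vectors $e_0,e_5,\dots,e_n$. This is possible because $k\le n-2$. Let $y_1,\dots,y_{k+1}$ be the corresponding orthonormal coordinates on $\sigma(M)$, and put $y'=(y_1,y_2)$. On $S_{\sigma(M)}$ we have
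\begin{equation}\label{onequator}
(x_1,x_2)=M^{1/2}y',\qquad \tr_{S_{\sigma(M)}}(\der x_i\,\der x_j)=m_{ij}-x_ix_j\qquad(i,j=1,2).
\end{equation}
On $\mathcal{M}$ we consider the operator
$$\Omega=\frac{\partial^2}{\partial m_{11}\partial m_{22}}-\frac14\frac{\partial^2}{\partial m_{12}^2}.$$
Let $H\cong\mathrm{O}(n-1)$ be the subgroup of $\mathrm{O}(n+1)$ that fixes $e_1$ and $e_2$. A bar denotes the average over $H$.

\begin{lemma}\label{johnlemma}
For every smooth symmetric $2$-tensor $\gamma$, the function $M\mapsto\overline{\Rad\gamma}(\sigma(M))$ is annihilated by $\Omega^2$.
\end{lemma}

\begin{proof}
For a smooth function $\varphi$ on the open unit disc put
$$\Phi_\varphi(M)=\int_{\Sp^k}\varphi(M^{1/2}y')\,\der y .$$
We claim that $\Omega\Phi_\varphi=0$. Suppose that $\varphi$ is a power of a linear form $\xi_1x_1+\xi_2x_2$. Then $\Phi_\varphi$ is zero or a multiple of a power of $\xi_1^2m_{11}+2\xi_1\xi_2m_{12}+\xi_2^2m_{22}$, and $\Omega$ annihilates every function of this expression. Such $\varphi$ span the polynomials, and the claim follows by $C^2$ approximation on compact subsets of the disc.

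By the Leibniz rule, $\Omega(m_{ij}\Phi_\varphi)=D\Phi_\varphi$ for a first order operator $D$ with constant coefficients. Therefore $\Omega^2(m_{ij}\Phi_\varphi)=0$.

We have $\overline{\Rad\gamma}=\Rad\bar\gamma$. At a point with $x_1^2+x_2^2<1$ the isotropy group of $H$ is $\mathrm{O}(n-2)$. It acts by the standard representation on the tangent space of the orbit and trivially on the normal space. So on this region
$$\bar\gamma=\alpha\,g_0+\sum_{i,j=1}^2\beta_{ij}\,\der x_i\,\der x_j ,$$
with smooth functions $\alpha,\beta_{ij}$ of $(x_1,x_2)$. The equators $S_{\sigma(M)}$ lie in this region, and \eqref{onequator} gives
$$\Rad\bar\gamma(\sigma(M))=\Phi_\varphi(M)+\sum_{i,j} m_{ij}\Phi_{\beta_{ij}}(M),\qquad \varphi=k\alpha-\sum_{i,j}\beta_{ij}x_ix_j .$$
Each term is annihilated by $\Omega^2$.
\end{proof}

Fix $M_0\in\mathcal{M}$ with $m_{12}\ne0$, and define a continuous linear functional on $C^\infty(G)$ by
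$$\Lambda(\psi)=\Omega^2\big[\bar\psi(\sigma(M))\big]\Big|_{M=M_0}.$$
It vanishes on the range of $\Rad$, which includes the constants.

\subsection{Failure of the deformation theorem}

\begin{theorem}\label{thmobs}
Let $2\le k\le n-2$. The set
$$\mathcal{O}=\{\rho\in C^\infty(\Sp^n)\ \text{odd}:\ \Lambda(Q_\rho)\ne0\}$$
is open and dense in the space of smooth odd functions, and it contains $x_1^5+x_2^5$. If $\rho\in\mathcal{O}$ and $g_t$ is any path of metrics with $\dot g=2\rho g_0$, then $g_t$ is not $k$-Zoll for any sufficiently small $t\ne0$.
\end{theorem}

\begin{proof}
Write $g_t=e^{2t\rho}g_0+t^2\gamma+O(t^3)$. Suppose that $g_{t_j}$ is $k$-Zoll for a sequence of non-zero $t_j\to0$. By Proposition \ref{criterion} and Lemma \ref{expansion}, the function $k^2Q_\rho+\Rad(k\rho^2g_0+\gamma)$ is constant. Applying $\Lambda$ gives $\Lambda(Q_\rho)=0$. This proves the last assertion.

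The map $\rho\mapsto\Lambda(Q_\rho)$ is a continuous quadratic form. If it is not identically zero, then $\mathcal{O}$ is open and dense. So it remains to evaluate it at $\rho=x_1^5+x_2^5$.

This function is $H$-invariant, and so is $Q_\rho$. Let $e_i^\perp$ be the projection of $e_i$ to $\sigma(M)^\perp$. Then
$$\nabla^\perp\rho=5x_1^4\,e_1^\perp+5x_2^4\,e_2^\perp,\qquad \langle e_i^\perp,e_j^\perp\rangle=\delta_{ij}-m_{ij}.$$
For unit vectors $e,e'\in\R^{k+1}$, define the polynomial $\chi$ by
\begin{equation}\label{defchi}
\chi(\langle e,e'\rangle)=\frac1{\omega_k}\int_{\Sp^k}\langle e,y\rangle^4\;L^{-1}\big(\langle e',y\rangle^4\big)\,\der y .
\end{equation}
By \eqref{onequator}, the restriction of $x_i$ to $\sigma(M)$ is a linear form of norm $\sqrt{m_{ii}}$, and the two forms have inner product $m_{12}$. Hence
$$\frac{Q_\rho(\sigma(M))}{25\,\omega_k}=\chi(1)\sum_{i=1}^2(1-m_{ii})m_{ii}^4-2\,m_{12}\,m_{11}^2m_{22}^2\;\chi\Big(\frac{m_{12}}{\sqrt{m_{11}m_{22}}}\Big).$$
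The first sum is annihilated by $\Omega$. In the Appendix we show that $\Omega^2$ sends the last term to a non-zero multiple of $m_{12}$. Thus $\Lambda(Q_\rho)\ne0$.
\end{proof}

Theorem \ref{thmex} applies to any axis, so $x_1^5$ and $x_2^5$ are both tangent to paths of $k$-Zoll metrics. We obtain:

\begin{corollary}
For $2\le k\le n-2$, the initial velocities of paths of $k$-Zoll metrics do not form a vector space.
\end{corollary}

\section{Local rigidity of real projective space}\label{secrig}

\subsection{An estimate for the transform $\Rad$}

We decompose the complexified symmetric $2$-tensors under $\mathrm{SO}(n+1)$. Let $V_{(a,b)}$ be the irreducible representation with highest weight $(a,b,0,\dots,0)$. The isotropy representation of $\mathrm{SO}(n)$ on symmetric $2$-tensors is the sum of the trivial representation and the one of highest weight $(2,0,\dots,0)$. Frobenius reciprocity and the interlacing rule for orthogonal groups \cite[Chapter 8]{GW} give the following isotypic components.

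\begin{itemize}
\item $V_{(a,0)}$ occurs twice for $a\ge2$ and once for $a=0,1$. The component consists of the tensors $fg_0+\nabla^2f'$, where $f$ and $f'$ are spherical harmonics of degree $a$. Its parity is $(-1)^a$.
\item $V_{(a,1)}$ occurs once for $a\ge2$. The component consists of Lie derivatives of $g_0$. Indeed, $V_{(a,1)}$ occurs among the vector fields, and the Killing fields form $V_{(1,1)}$.
\item $V_{(a,2)}$ occurs once for $a\ge2$. With $z=x_1+ix_2$ and $w=x_3+ix_4$, a highest weight vector is
$$h_a=z^{a-2}(z\,\der w-w\,\der z)^2 .$$
The parity of the component is $(-1)^a$.
\end{itemize}

Let $h^{(a)}$ be the part of $h$ in the components with first index $a$, and put
$$\|h\|_s^2=\sum_a(1+a)^{2s}\|h^{(a)}\|^2_{L^2}.$$
This is equivalent to the Sobolev $H^s$ norm, because the Casimir operator differs from the connection Laplacian by a term of order zero.

\begin{proposition}\label{estimate}
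Let $2\le k\le n-2$ and $s=\frac12(k+\dim G)$. Every even, divergence-free symmetric $2$-tensor $h$ of class $C^1$ satisfies
$$\|h\|_{-s}\le C\|\Rad h\|_{L^2(G)} .$$
\end{proposition}

\begin{proof}
Divergence-free tensors are orthogonal to Lie derivatives of $g_0$. So $h$ has no part of type $(a,1)$. Its part of type $(a,0)$ has the form $h_f=fg_0-c_a\nabla^2f$, the projection of $fg_0$ orthogonal to the Hessians. Here $\Rad h_f=\Rad(fg_0)$ and $\|h_f\|_{L^2}\le\sqrt n\,\|f\|_{L^2}$. Only even $a$ occur.

By Schur's lemma, $\Rad$ is a multiple of an isometry on each irreducible subspace, and the images of inequivalent subspaces are orthogonal. The tensors $z^ag_0$ and $h_a$ are bounded independently of $a$. It therefore suffices to prove that, for even $a\ge2$,
\begin{equation}\label{lower}
\|\Rad(z^ag_0)\|_{L^2}\ge c\,a^{-s},\qquad\|\Rad h_a\|_{L^2}\ge c\,a^{-s}.
\end{equation}

Let $P$ be the orthogonal projection onto $\sigma$, and let $\zeta=e_1+ie_2$, $\eta=e_3+ie_4$. Using the complex bilinear inner product, define functions on $G$ by
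$$p=\langle P\zeta,\zeta\rangle,\qquad r=\langle P\zeta,\eta\rangle,\qquad q=\langle P\eta,\eta\rangle .$$
Put $\mu_a=\int_{\Sp^k}y_1^a$, so that $\mu_a\ge c\,a^{-k/2}$. For every $\lambda\in\mathbb{C}$,
$$\int_{S_\sigma}(z+\lambda w)^a=\mu_a\,(p+2\lambda r+\lambda^2q)^{a/2}.$$
Comparing the coefficients of $1,\lambda,\lambda^2$ gives
$$\int_{S_\sigma}z^a=\mu_ap^{\frac a2},\qquad\int_{S_\sigma}z^{a-1}w=\mu_ap^{\frac a2-1}r,\qquad\int_{S_\sigma}z^{a-2}w^2=\frac{\mu_a}{a-1}\Big(p^{\frac a2-1}q+(a-2)p^{\frac a2-2}r^2\Big).$$
On $S_\sigma$ we have $|\nabla z|^2=p-z^2$, $\langle\nabla z,\nabla w\rangle=r-zw$ and $|\nabla w|^2=q-w^2$, all in the bilinear sense. So $\tr_{S_\sigma}h_a=z^{a-2}(qz^2-2rzw+pw^2)$, and
\begin{equation}\label{Rha}
\Rad(z^ag_0)=k\mu_a\,p^{\frac a2},\qquad \Rad h_a=\frac{a}{a-1}\,\mu_a\,p^{\frac a2-1}(pq-r^2).
\end{equation}

Since $k\le n-2$, there is $\sigma_0\in G$ that contains $e_1,e_3$ and is orthogonal to $e_2,e_4$. At $\sigma_0$ we have $p=q=1$ and $r=0$. On a ball of radius $c/a$ about $\sigma_0$ we then have $|p|\ge1-\frac1a$ and $|pq-r^2|\ge\frac12$. There both functions in \eqref{Rha} have modulus at least $c\mu_a$. The ball has measure at least $c\,a^{-\dim G}$, and \eqref{lower} follows.
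\end{proof}

\begin{remark}
For $k=n-1$ the function $pq-r^2$ vanishes identically, because $\zeta,\eta$ span an isotropic plane and $I-P$ has rank one. All components of type $(a,2)$ then lie in the kernel of $\Rad$. This is where the proof of Theorem \ref{thmrig} breaks down for hypersurfaces, as it must by \cite{AMN}.
\end{remark}

\subsection{The divergence-free gauge}

The next lemma is a version of Ebin's slice theorem \cite{ebin}. We include the proof because $g_0$ has Killing fields.

\begin{lemma}\label{gauge}
Let $N\ge2$, and let $g$ be a metric on $\R\mathbb{P}^n$ that is close to $g_0$ in $C^{N,1/2}$. There is a $C^{N+1,1/2}$ diffeomorphism $\phi$ such that $\phi^*g$ is divergence-free with respect to $g_0$. As $g\to g_0$ in $C^{N,1/2}$, we have $\phi\to\mathrm{id}$ in $C^{N+1}$ and $\phi^*g\to g_0$ in $C^N$.
\end{lemma}

\begin{proof}
Let $X$ be a small $C^{N+1,1/2}$ vector field that is $L^2$-orthogonal to the Killing fields of $g_0$. Put $\psi_X(x)=\exp_xX(x)$ and $g_X=\psi_X^*g_0$. Consider the $1$-form $\dv_{g_X}g\in C^{N-1,1/2}$, which depends smoothly on $(X,g)$. It vanishes at $(0,g_0)$, and its $X$-derivative there is $-\dv\mathcal{L}_Xg_0$. This operator is elliptic and self-adjoint, and its kernel consists of the Killing fields. By the implicit function theorem there is $X=X(g)$, tending to $0$ as $g\to g_0$, such that $\dv_{g_X}g=g_0(Y,\cdot)$ for a Killing field $Y$ of $g_0$.

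Now $\psi_X^*Y$ is a Killing field of $g_X$, so integration by parts gives
$$\int g_0(Y,\psi_X^*Y)\,\der\mathrm{vol}_{g_X}=0 .$$
For small $X$ the left side is at least $\frac12\|Y\|_{L^2}^2$. Hence $Y=0$, and $\phi=\psi_X^{-1}$ has the required properties.
\end{proof}

\subsection{The rigidity theorem}

\begin{theorem}\label{thmrig}
Let $2\le k\le n-2$. There are an integer $N$ and $\varepsilon>0$ such that every smooth, antipodally invariant $k$-Zoll metric $g$ on $\Sp^n$ with $\|g-g_0\|_{C^{N+1}}<\varepsilon$ has constant sectional curvature.
\end{theorem}

\begin{proof}
Let $s$ be as in Proposition \ref{estimate}, put $\nu=9+\frac n2$, and fix an integer $N\ge2\nu+s$. Apply Lemma \ref{gauge} on $\R\mathbb{P}^n$ and lift $\phi$ to $\Sp^n$. Choose a constant $\kappa$ near $1$ such that $h=\kappa\,\phi^*g-g_0$ satisfies $\int_{\Sp^n}\tr h=0$. The tensor $h$ is even and divergence-free, and $\|h\|_{C^N}\to0$ as $\varepsilon\to0$.

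The spheres $\phi^{-1}(\Sigma_g(\sigma))$ are minimal for $g_0+h$, and every $k$-plane is tangent to one of them. For small $\varepsilon$ they are $\delta_0$-close to equators. By Proposition \ref{criterion}, $A_{g_0+h}$ is constant. Since $\Rad h$ has mean zero, Lemma \ref{expansion} gives
$$\|\Rad h\|_{L^2}\le C\|h\|_{C^8}^2 .$$
We combine this with Proposition \ref{estimate}, the Sobolev embedding and the Cauchy--Schwarz inequality:
$$\|h\|_{-s}\le C\|h\|_{C^8}^2\le C\|h\|_\nu^2\le C\|h\|_{-s}\,\|h\|_{2\nu+s}\le C\|h\|_{-s}\,\|h\|_{C^N}.$$
For small $\varepsilon$ this forces $h=0$. So $\kappa g$ is isometric to $g_0$.
\end{proof}

\begin{remark}
Our results concern a neighbourhood of the round metric. We do not prove rigidity of $\R\mathbb{P}^n$ among metrics far from $g_0$. Nor do we determine all unobstructed odd directions. In particular, we do not know whether, for $2\le k\le n-2$, there are $k$-Zoll metrics without an axis of symmetry.
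\end{remark}

\section{Appendix}

We complete the proof of Theorem \ref{thmobs}. Direct differentiation gives
$$\Omega^2(m_{11}^2m_{22}^2m_{12})=4m_{12},\qquad\Omega^2(m_{11}m_{22}m_{12}^3)=-3m_{12},\qquad\Omega^2(m_{12}^5)=\tfrac{15}{2}m_{12}.$$
For an even quartic $\chi(\xi)=\chi_0+\chi_2\xi^2+\chi_4\xi^4$ it follows that
$$\Omega^2\Big[m_{12}\,m_{11}^2m_{22}^2\;\chi\Big(\frac{m_{12}}{\sqrt{m_{11}m_{22}}}\Big)\Big]=\mathcal{E}(\chi)\,m_{12},\qquad\mathcal{E}(\chi)=4\chi_0-3\chi_2+\tfrac{15}{2}\chi_4 .$$
We have to show that $\mathcal{E}(\chi)\ne0$ for the polynomial \eqref{defchi}.

Put $d=k+1$. The monic Gegenbauer polynomials of $\Sp^k$ of degrees $0$, $2$, $4$ are
$$p_0=1,\qquad p_2=\xi^2-\frac1d,\qquad p_4=\xi^4-\frac{6}{d+4}\,\xi^2+\frac{3}{(d+2)(d+4)},$$
and
$$\xi^4=\frac{3}{d(d+2)}\,p_0+\frac{6}{d+4}\,p_2+p_4 .$$
The operator $L$ acts on $p_j(\langle e,y\rangle)$ by the factor $\lambda_j=k-j(j+k-1)$, that is,
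$$\lambda_0=d-1,\qquad\lambda_2=-(d+1),\qquad\lambda_4=-3(d+3).$$
By the Funk--Hecke formula, the mean of $p_j(\langle e,y\rangle)\,p_j(\langle e',y\rangle)$ over $\Sp^k$ is $\kappa_j\,p_j(\langle e,e'\rangle)$, where
$$\kappa_0=1,\qquad\kappa_2=\frac{2}{d(d+2)},\qquad\kappa_4=\frac{24}{d(d+2)(d+4)(d+6)}.$$
Therefore
$$\chi=\frac{9}{d^2(d+2)^2\lambda_0}\,p_0+\frac{36\,\kappa_2}{(d+4)^2\lambda_2}\,p_2+\frac{\kappa_4}{\lambda_4}\,p_4 .$$
We also have
$$\mathcal{E}(p_0)=4,\qquad\mathcal{E}(p_2)=-\frac{3d+4}{d},\qquad\mathcal{E}(p_4)=\frac{3(5d+12)(d+6)}{2(d+2)(d+4)}.$$
Altogether,
$$\mathcal{E}(\chi)=\frac{36}{d^2(d+2)^2(d+4)^2}\left(\frac{(d+4)^2}{d-1}+\frac{2(3d+4)(d+2)}{d+1}-\frac{d(5d+12)}{3(d+3)}\right).$$
In the bracket, the first term is positive, the second exceeds $6d$, and the third has modulus less than $\frac53d$. Hence $\mathcal{E}(\chi)>0$.

As a check, replace each $\lambda_j$ by $1$. The bracket becomes $(d+4)^2-2(3d+4)(d+2)+d(5d+12)=0$. This agrees with the identity $\Omega^2(m_{12}\Phi_\varphi)=0$ for $\varphi=x_1^4x_2^4$.

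\end{document}
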